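# Weak Phan systems over ℂ with arbitrary diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gramlich showed that a group with a weak Phan system over ℂ of finite type is a central quotient of the corresponding compact Lie group. We classify weak Phan systems over ℂ for all two-spherical diagrams, allowing cycles, triangles and multiple edges. For a connected diagram there are two possibilities. Either the group is a quotient of a twisted unitary Kac–Moody group, or it is a central quotient of $G_2$, $\mathrm{Spin}(6)$, $\mathrm{Spin}(7)$ or $\mathrm{Spin}(8)$ and the system is part of one of four explicit configurations.

## 1. Introduction

Let $A=(a_{ij})_{i,j\in I}$, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, be a generalized Cartan matrix such that $2\le |I|<\infty$ and $a_{ij}a_{ji}\le3$ for $i\ne j$. It need not be symmetrizable. We assume that its diagram $\Delta$ is connected, since different components give commuting subgroups.

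Let $K_{ij}$ be the simply connected compact Lie group of rank two whose Cartan matrix is the restriction of $A$ to $\{i,j\}$. Let $\varphi_1,\varphi_2:\mathrm{SU}(2)\to K_{ij}$ be the standard homomorphisms onto its simple root subgroups.

A **weak Phan system of type $A$** in an abstract group $G$ is a family of subgroups $(U_i)_{i\in I}$ generating $G$, such that for all $i\neq j$ some homomorphism $K_{ij}\to G$ with central kernel maps the two simple root subgroups onto $U_i$ and $U_j$. We call the system **toral** if each $U_i$ has a maximal torus that normalizes all the $U_j$.

### Previous results

Borovoi [4] proved that a simply connected compact Lie group is the amalgam of its fundamental subgroups of rank at most two. Gramlich [6] proved that, for $A$ of finite type, every group with a weak Phan system is a central quotient of that compact group. He notes that this gives no interesting characterization of $G_2$.

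Kac and Peterson [8] proved the analogue of Borovoi's theorem for the unitary form $K(A)$ of a complex Kac–Moody group. Glöckner, Gramlich and Hartnick [5] treated weak Phan systems of two-spherical type and gave topological versions of these results. Recognizing $K(A)$ in this way requires the amalgam to be unique. That is the case of tree diagrams, which we regard as known.

Over finite fields, Blok, Hoffman and Shpectorov [3] classified Phan amalgams with 3-spherical diagram, and Blok and Hoffman [2] constructed completions of them. Such diagrams may contain cycles, but they contain no triangles and, in rank at least three, no triple edges.

The recognition theorems of [3, 6] rest on an observation of Bennett and Shpectorov [1] which makes the system toral. We show that torality can fail when $\Delta$ has triangles, and we determine every failure.

### The four models

For $S\subseteq\{1,\dots,8\}$ let $\mathrm{Spin}(S)\le \mathrm{Spin}(8)$ be the spin group of the coordinates in $S$. If $|S|=4$, it is the product of two commuting copies of $\mathrm{SU}(2)$, which we call the **halves** of $S$. The following 14 sets, the planes of an affine 3-space over $\mathbb F_2$, are called **blocks**:
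$$1234,\ 5678,\ 1256,\ 3478,\ 3456,\ 1278,\ 1357,\ 2468,\ 2457,\ 1368,\ 2367,\ 1458,\ 1467,\ 2358.$$
Let $G_2=\mathrm{Aut}(\mathbb O)$ be the compact group. For four groups $\widehat G$ we define a set $\mathcal M(\widehat G)$ of subgroups.

| $\widehat G$ | $\mathcal M(\widehat G)$ | parts of the diagram |
|---|---|---|
| $\mathrm{Spin}(8)$ | the halves of all blocks | $7\times(1,1,1,1)$ |
| $\mathrm{Spin}(7)$ | the halves of the blocks avoiding 8, and $\mathrm{Spin}(246)$ | $(2,1,1)$ and $6\times(1,1)$ |
| $\mathrm{Spin}(6)$ | the halves of $1234,1256,3456$, and $\mathrm{Spin}(135)$, $\mathrm{Spin}(246)$ | $(2,2)$ and $3\times(1,1)$ |
| $G_2$ | the pointwise stabilizers of the seven quaternion subalgebras spanned by standard basis units, and the connected centralizer of one of these stabilizers | $(3,1)$ and $6\times(1)$ |

Each diagram is complete multipartite. The last column lists a weight $m_i$ for each vertex, part by part. For $i\neq j$ we have $a_{ij}=0$ within a part and $a_{ij}=-m_i$ otherwise.

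### New results

**Theorem A.** Each $\mathcal M(\widehat G)$ is a non-toral weak Phan system in $\widehat G$ with the stated diagram. Conversely, let $(U_i)$ be any non-toral weak Phan system with connected diagram in a group $G$. Then for some
$$\widehat G\in\{G_2,\ \mathrm{Spin}(6),\ \mathrm{Spin}(7),\ \mathrm{Spin}(8)\}$$
there is an epimorphism $\widehat G\to G$ with central kernel under which every $U_i$ is the image of a member of $\mathcal M(\widehat G)$.

To describe the toral systems, assign a sign $\varepsilon_{ij}=\varepsilon_{ji}=\pm$ to each edge of $\Delta$, and put $\varepsilon_{ij}=+$ on non-edges. Let $\tilde A$ be the generalized Cartan matrix on $I\times\{\pm\}$ that has entry $a_{ij}$ in position $((i,s),(j,\varepsilon_{ij}s))$ for $i\ne j$, and no other nonzero off-diagonal entries.

Let $\mathcal G$ be the simply connected minimal complex Kac–Moody group of $\tilde A$, with standard homomorphisms $\varphi_a:\mathrm{SL}_2(\mathbb C)\to\mathcal G$. Its unitary form $K(\tilde A)$ is generated by the groups $\varphi_a(\mathrm{SU}(2))$. Let $\theta$ be the automorphism $\varphi_{(i,s)}(g)\mapsto\varphi_{(i,-s)}(\bar g)$, and put
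$$K(A,\varepsilon)=K(\tilde A)^\theta,\qquad \psi_i(g)=\varphi_{(i,+)}(g)\,\varphi_{(i,-)}(\bar g)\quad(g\in \mathrm{SU}(2)).$$

**Theorem B.**

1. The groups $\psi_i(\mathrm{SU}(2))$ form a toral weak Phan system of type $A$ in $K(A,\varepsilon)$, and so do their images in any nontrivial quotient. Up to isomorphism the system depends only on the class $[\varepsilon]\in H^1(\Delta;\{\pm\})$, where $\Delta$ is regarded as a simple graph. The trivial class gives $K(A)$.
2. Let $(U_i)$ be a toral weak Phan system of type $A$ in $G$. For exactly one class $[\varepsilon]$ there is an epimorphism $K(A,\varepsilon)\to G$ mapping each $\psi_i(\mathrm{SU}(2))$ onto $U_i$.

Together the two theorems cover every weak Phan system with connected diagram. Theorem A is the main contribution. Theorem B adapts known methods: the invariant is modelled on [3], the double cover on [2], and the argument with reduced words on [4, 8].

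**Corollary C.** A group is isomorphic to $G_2$ if and only if it has a non-toral weak Phan system whose diagram is a triangle with simple edges.

**Corollary D.** A connected diagram admits a non-toral system if and only if it contains a triangle and is an induced subdiagram of one of the four diagrams in the table. In particular, every system with connected diagram and more than 28 members is toral, and this bound is sharp.

**Corollary E.** All weak Phan systems of type $A$ are images of the standard system in $K(A)$ if and only if $\Delta$ is a tree.

## 2. Circles and axes

Call a subgroup of an abstract group *semisimple* if it is isomorphic to a compact connected semisimple Lie group. A *covering* is an epimorphism with central kernel. We use three standard facts.

- Every homomorphism from a compact connected semisimple Lie group to a compact Lie group is continuous (van der Waerden; [7, Theorem 5.64]). So semisimple subgroups have canonical topologies, and inclusions and conjugation actions between them are continuous.
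- A proper normal subgroup of a compact connected almost simple Lie group is central.
- In a Lie group, the subgroup generated by connected Lie subgroups is the connected Lie subgroup whose Lie algebra is generated by theirs.

A *rank-one subgroup* $X$ is a subgroup isomorphic to $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$. Its automorphisms are the rotations of $\mathrm{Lie}\,X\cong\mathbb R^3$. We call its maximal tori *circles* and identify them with axes in $\mathbb R^3$. Two distinct circles generate $X$.

A *parametrization* of $X$ is a covering $\rho:\mathrm{SU}(2)\to X$. Its *coroot* is $h(t)=\rho(\mathrm{diag}(e^{it},e^{-it}))$, which rotates $X$ through the angle $2t$. Each circle carries two coroots, $h$ and $h^{-1}$. The element $z_X=h(\pi)$ does not depend on $h$.

Rank-one subgroups $X,Y$ are **adjacent** if $H=\langle X,Y\rangle$ is a compact almost simple group of rank two and $X,Y$ are its simple root subgroups for some maximal torus $T$ and base $\alpha,\beta$. Put $m_{XY}=-\langle\beta,\alpha^\vee\rangle\in\{1,2,3\}$. At least one of $m_{XY},m_{YX}$ equals 1. The following facts are read off in $H$.

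**(S1)** The circle $T_X^Y:=X\cap T$ is the only circle of $X$ that normalizes $Y$, since a second one would make $Y$ normal in $H$. A coroot $h(t)$ of this circle rotates $Y$ about $T_Y^X$ through $\pm m_{XY}t$. Also $T=T_X^YT_Y^X$.

**(S2)** The elements of $Y$ that invert $T_Y^X$ are those acting as half-turns about axes perpendicular to it. They all conjugate $X$ to the same root subgroup, denoted $s_Y(X)$. In type $A_2$ we write $X*Y=s_Y(X)=s_X(Y)$ for the third root subgroup.

**(S3)** Suppose $m_{XY}=1$ and put $Z=s_Y(X)$. Then $Z$ commutes with $X$ if $m_{YX}=2$, and is adjacent to $X$ of type $A_2$ otherwise. In both cases $T=T_X^YT_Z^Y$.

By (S1) and (S2), any element of the ambient group that normalizes $X$ and $Y$ also normalizes $T_X^Y$, $T_Y^X$ and $s_Y(X)$.

Let $K$ be the simply connected cover of $H$. Call coroots $h$ of $X$ and $k$ of $Y$ *matched* if they are the coroots of $\kappa\varphi_1$ and $\kappa\varphi_2$ for some covering $\kappa:K\to H$ mapping the simple root subgroups onto $X$ and $Y$.

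**Lemma 2.1.** There are exactly two matched pairs, of the form $(h,k)$ and $(h^{-1},k^{-1})$. If parametrizations $\rho_X,\rho_Y$ have matched coroots, then $\rho_X=\kappa\varphi_1$ and $\rho_Y=\kappa\varphi_2$ for some covering $\kappa$.

*Proof.* Matched coroots lie in $T_X^Y$ and $T_Y^X$, and $h(t)$ acts on $Y$ as $k(-m_{XY}t/2)$. So $h$ determines $k$. The Chevalley involution $\varphi_a(g)\mapsto\varphi_a(\bar g)$ of $K$ inverts both coroots.

For the last claim, choose $\kappa$ giving the correct coroots. Then $\rho_X,\rho_Y$ differ from $\kappa\varphi_1,\kappa\varphi_2$ by rotations about $T_X^Y,T_Y^X$. Since $\alpha,\beta$ are linearly independent, a single element of $T$ induces both rotations. ∎

A **configuration** is a set of rank-one subgroups, called vertices, any two of which commute or are adjacent. A weak Phan system is thus a generating configuration. We call a configuration toral if, for every vertex $X$, the circle $T_X^Y$ is the same for all neighbours $Y$. This agrees with the definition in §1.

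**Lemma 2.2.** In a configuration, let $Y\neq V$ be neighbours of $X$.

1. If $Y,V$ commute, then $T_X^Y=T_X^V$.
2. If $Y,V$ are adjacent, then the two circles at a corner of the triangle $(X,Y,V)$ coincide either at all three corners or at none. We call the triangle **toral** or **exotic** accordingly.
3. In an exotic triangle the two circles at each corner are perpendicular, and $m_{XY}\equiv m_{XV}\pmod 2$.

In particular, $T_X^Y\ne T_X^V$ holds if and only if $(X,Y,V)$ is an exotic triangle.

*Proof.* (1) This is the observation of [1] and [6, Lemma 5.1]. The commuting circles $T_Y^X$ and $T_V^X$ induce on $X$ the full rotation groups about $T_X^Y$ and $T_X^V$. Such groups commute only when their axes agree.

(2) If $T_X^Y=T_X^V$, this circle normalizes $Y$ and $V$, and hence $T_Y^V$. It induces on $Y$ all rotations about $T_Y^X$, so $T_Y^V=T_Y^X$. The corner $V$ is symmetric.

(3) The element $z_V$ normalizes $X$ and $Y$, and hence $T_X^Y$. Suppose $m_{VX}$ is odd. Then $z_V$ acts on $X$ as the half-turn about $T_X^V$, so $T_X^V\perp T_X^Y$. This half-turn does not commute with the action of $T_Y^X$ on $X$. So $z_V$ does not centralize $Y$, and $m_{VY}$ is odd.

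By symmetry the congruence holds at every corner. One of $m_{VY},m_{YV}$ equals 1, so one of $m_{VX},m_{YX}$ is odd. This gives perpendicularity at $X$, and likewise at the other corners. ∎

Write $E_{ab}$ for the standard generators of $\mathfrak{so}(n)$. The *standard torus* of $\mathrm{Spin}(2r)$ rotates the coordinate planes $12,34,\dots$.

**Lemma 2.3.** Let $H$ be $\mathrm{Spin}(6)$ or $\mathrm{Spin}(8)$ with its standard torus $T$, or $G_2$ with any maximal torus $T$. In each simple root subgroup $X_k$ choose a circle perpendicular to $X_k\cap T$. Let $R$ be generated by these circles.

1. For $H=\mathrm{Spin}(2r)$, after conjugation by an element of $T$ we have $R=\mathrm{Spin}(1,3,\dots,2r-1)\,\mathrm{Spin}(2,4,\dots,2r)$.
2. For $H=G_2$, the group $R$ is the fixed group of an involution inverting $T$. It is the product of commuting long and short root subgroups for another maximal torus.
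3. In all cases, the only rank-one subgroups of $H$ normalized by $R$ are the almost simple factors of $R$.

*Proof.* The simple roots are linearly independent, so $T$ is transitive on the possible choices of circles.

In (1) we may therefore take the generators $E_{2a-1,2a+1}+E_{2a,2a+2}$ for $a<r$, together with $E_{2r-3,2r-1}-E_{2r-2,2r}$. They generate $\mathfrak{so}(r)\oplus\mathfrak{so}(r)$.

In (2) we may take the elements $e_k-f_k$ formed from Chevalley generators. They generate the fixed algebra of the Chevalley involution, and the fixed group of any involution of $G_2$ is the stated copy of $\mathrm{SO}(4)$.

For (3), the $R$-module $\mathrm{Lie}\,H$ is the sum of the three-dimensional ideals of $\mathrm{Lie}\,R$, which are pairwise non-isomorphic, and one irreducible module of dimension 9, 16 or 8 respectively. ∎

## 3. Toral systems: proof of Theorem B

Write $g^+=g$ and $g^-=\bar g$. Let $\Gamma_\varepsilon$ be the colimit of the following amalgam. It has a copy $S_i$ of $\mathrm{SU}(2)$ for each $i$. For $i<j$, in a fixed ordering of $I$, the groups $S_i$ and $S_j$ are embedded in $K_{ij}$ by $g\mapsto\varphi_1(g)$ and $g\mapsto\varphi_2(g^{\varepsilon_{ij}})$.

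**The invariant.** Given a toral system, choose parametrizations $\rho_i$ of $U_i$ whose coroots lie in the distinguished circles. On an edge put $\varepsilon_{ij}=+$ if the two coroots are matched, and $\varepsilon_{ij}=-$ otherwise. By Lemma 2.1 the $\rho_i$ extend to an epimorphism $\Gamma_\varepsilon\to G$.

Inverting the coroot at $i$ changes exactly the signs of the edges at $i$. So $[\varepsilon]$ is an invariant of the system, and every representative of this class arises from some choice. The invariant is preserved by any homomorphism mapping one system of type $A$ onto another, because such a map is a covering on each rank-two group.

**Facts about $\mathcal G$.** We use the following standard properties [10, Chapter 7].

- On any subdiagram of finite type, the $\varphi_a$ extend to a homomorphism from the corresponding simply connected complex semisimple group.
- The product of the diagonal tori embeds in $\mathcal G$.
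- $\mathcal G$ has a $\theta$-stable BN-pair with Weyl group $W(\tilde A)$. We have $\varphi_a(g)\in B$ for upper triangular $g$, and $\varphi_a(g)\in Bs_aB$ otherwise.

The four vertices over $i<j$ form two mutually unconnected copies of the subdiagram $\{i,j\}$. This gives a homomorphism $K_{ij}\times K_{ij}\to\mathcal G$. Restrict it to the graph of the Chevalley involution. The restriction sends $\varphi_1(g)$ to $\psi_i(g)$ and $\varphi_2(g^{\varepsilon_{ij}})$ to $\psi_j(g)$. Hence the $\psi_i$ define a homomorphism
$$\psi:\Gamma_\varepsilon\to K(A,\varepsilon).$$
Each map $K_{ij}\to\mathcal G$ obtained here is injective on a maximal torus, and is therefore injective.

**$\psi$ is injective.** Let $D\le\Gamma_\varepsilon$ be generated by the diagonal circles of the $S_i$. It is abelian, it normalizes every $S_i$, and $\psi$ is injective on it.

Let $\mu_{ij}$ be the order of $s_is_j$ in $W(A)$. The group $K_{ij}$ is the product of $\mu_{ij}$ alternating simple root subgroups, starting with either one, and its maximal torus. This is the surjectivity of the Bott–Samelson map; see [11, §8]. Consequently the set $S_{i_1}\cdots S_{i_k}D$ is unchanged by braid moves on the word $(i_1,\dots,i_k)$. If two consecutive letters agree, the word can be shortened.

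Write $\gamma\in\Gamma_\varepsilon$ as $u_1\cdots u_kd$ with $u_l\in S_{i_l}$, $d\in D$ and $k$ minimal. Then no $u_l$ is diagonal. By Tits' solution of the word problem, the word $(i_1,\dots,i_k)$ is reduced in $W(A)$.

Put $r_i=s_{(i,+)}s_{(i,-)}$. By the folding theorem [9, Appendix], the $r_i$ are Coxeter generators of $W(\tilde A)^\theta$, and lengths in $W(\tilde A)$ add along reduced words in these generators. The order of $r_ir_j$ is $\mu_{ij}$. Hence $\psi(\gamma)\in BwB$ with $w$ of length $2k$. If $\psi(\gamma)=1$, then $k=0$, and so $\gamma=1$.

The same argument without folding shows that $\Gamma_+\cong K(A)$. Applied to $\tilde A$, it shows that $K(\tilde A)\cap B$ is the product of the diagonal circles.

**$\psi$ is surjective.** Let $g\in K(\tilde A)^\theta$. We use induction on the distance from $B$ to the $\theta$-fixed chamber $gB$ in the building $\mathcal G/B$. If $gB=B$, then $g\in(K(\tilde A)\cap B)^\theta=\psi(D)$.

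Otherwise there is an $i$ such that the projection $c$ of $gB$ to the residue of type $\{(i,+),(i,-)\}$ through $B$ differs from $B$. This residue is $\mathbb P^1(\mathbb C)\times\mathbb P^1(\mathbb C)$, and $\theta$ acts on it by $(x,y)\mapsto(\bar y,\bar x)$. Since $\theta$ fixes $c$, we have $c=uB$ for some $u\in\psi_i(\mathrm{SU}(2))$. The chamber $u^{-1}gB$ is closer to $B$, so induction applies.

Thus $\Gamma_\varepsilon\cong K(A,\varepsilon)$, and this group carries a toral system with invariant $[\varepsilon]$. Cohomologous signs give isomorphic systems, by relabelling the two vertices over some of the $i$.

Finally, suppose a normal subgroup contains one $S_i$. Then it contains $K_{ij}$ for every neighbour $j$, and by connectedness it is the whole group. So a proper normal subgroup meets every $K_{ij}$ centrally, and the system passes to the quotient. This proves Theorem B. ∎

By Lemma 2.2(1), every system with triangle-free diagram is toral. Corollary E follows. In particular we recover Gramlich's theorem, which we use in the following form.

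**(G)** A configuration with connected diagram of finite type is the image of the set of simple root subgroups of the corresponding simply connected compact group, under a homomorphism with central kernel.

## 4. The models and a presentation of $G_2$

**The spin models.** Groups belonging to disjoint coordinate sets commute, as do the two halves of a block. Any other two of the coordinate sets used in a model meet in exactly two points.

For blocks $abcd$ and $cdef$, use the torus rotating the planes $ab,cd,ef$. The halves are the root subgroups for $e_1\pm e_2$ and $e_2\pm e_3$. So halves of the two blocks are adjacent of type $A_2$, and their $*$-product is a half of the block $abef$. In particular, the halves in each model are closed under $*$.

For a block $abcd$ and a triple $cde$, use the torus rotating $ab,cd$. The roots are $e_1\pm e_2$ and $e_2$. So each half is adjacent to $\mathrm{Spin}(cde)$ of type $B_2$, with the half as the long root subgroup. The reflection $s_{\mathrm{Spin}(cde)}$ interchanges the two halves.

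In both cases the distinguished circle in a half of $abcd$ is generated by $E_{ab}\pm E_{cd}$. For the block $1234$, the set $1256$ therefore gives a different circle from the sets $1357$ and $246$. So all three models are non-toral.

The models in $\mathrm{Spin}(6)$ and $\mathrm{Spin}(8)$ contain all root subgroups for the standard torus, so they generate. The model in $\mathrm{Spin}(7)$ generates because $\mathfrak{so}(6)$ is maximal in $\mathfrak{so}(7)$.

**The $G_2$ model.** A *basic triple* is an orthonormal triple $(x_1,x_2,x_3)$ in $\mathrm{Im}\,\mathbb O$ with $x_3\perp x_1x_2$. This condition is symmetric in the three vectors. Classically, $G_2$ acts simply transitively on basic triples (see [13, §4.1]). The stabilizer of $x_3$ is the long root subgroup $\mathrm{SU}(3)$. It acts on $x_3^\perp\cong\mathbb C^3$, where the complex structure is multiplication by $x_3$, and $x_1,x_2,x_1x_2$ is a unitary basis.

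For $\{i,j,k\}=\{1,2,3\}$ let $X_i$ be the stabilizer of $x_j$ and $x_k$. Then $X_1,X_2$ are adjacent of type $A_2$ and generate the stabilizer of $x_3$. The group $X_1*X_2$ is the stabilizer of $x_1x_2$ and $x_3$. Hence the seven stabilizers in $\mathcal M(G_2)$ are pairwise adjacent and closed under $*$.

The orbits of $x_1$ under $T_{X_1}^{X_2}$ and $T_{X_1}^{X_3}$ span the distinct planes $\langle x_1,x_3x_1\rangle$ and $\langle x_1,x_2x_1\rangle$. So $(X_1,X_2,X_3)$ is exotic.

Let $Y$ be the connected centralizer of $X_1$, and let $X$ be any of the six other stabilizers. For the maximal torus of the pair $(X_1,X)$, the group $Y$ is the short root subgroup orthogonal to $X_1$. Its root makes an angle of $30^\circ$ or $150^\circ$ with that of $X$. So $X,Y$ are adjacent and generate $G_2$. This proves the first assertion of Theorem A.

**Proposition 4.1.** Let $(U_1,U_2,U_3)$ be an exotic triangle whose edges are all of type $A_2$. There is an isomorphism $G_2\to\langle U_1,U_2,U_3\rangle$ mapping each $X_i$ onto $U_i$.

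*Proof.* Let $\Sigma$ be the following abstract simplicial complex. Its vertices are the pairs $(x,i)$, where $x$ is an imaginary unit vector and $i\in\{1,2,3\}$ is the type. Edges join orthogonal vectors of different types. Triangles are basic triples. The complex is connected, and $G_2$ acts on it with a triangle as strict fundamental domain. Vertex links are connected, because $X_i$ and $X_j$ generate the stabilizer of $x_k$.

We show that $\Sigma$ is simply connected. Since links are connected, every closed edge path is homotopic to one using only the types 1 and 2.

Consider a path $x,y,x'$ of types $1,2,1$. Choose a quaternion subalgebra $Q$ containing $x,x'$, and an imaginary unit vector $u\in Q$ orthogonal to both. These choices do not depend on $y$. As $\dim \mathrm{Im}\,\mathbb O=7$, some imaginary unit vector $z$ is orthogonal to
$$\mathrm{Im}\,Q,\quad y,\quad xy,\quad x'y .$$
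The triples $(x,y,z)$, $(x',y,z)$, $(x,u,z)$ and $(x',u,z)$ are all basic. So the path $x,y,x'$ is homotopic to $x,u,x'$. Hence any two paths of types $1,2,1$ with the same ends are homotopic.

Given a path $x,y,x',y',x''$, choose $y''$ orthogonal to $x,x',x''$. The path is homotopic to $x,y'',x',y'',x''$, and so to $x,y'',x''$. By induction every closed path is null-homotopic.

Tits' lemma [12] says that a group acting on a simply connected complex with a simplex as strict fundamental domain is the colimit of the stabilizers of the faces of that simplex. So $G_2$ is the colimit of the three groups $\langle X_i,X_j\rangle\cong \mathrm{SU}(3)$, amalgamated along the $X_i$.

Choose a matched pair of coroots on every edge of $(X_1,X_2,X_3)$ and on every edge of $(U_1,U_2,U_3)$. By Lemma 2.2(3), each vertex receives two perpendicular coroots. Since $\mathrm{SO}(3)$ is transitive on orthonormal pairs, there are coverings $f_i:X_i\to U_i$ respecting both coroots. By Lemma 2.1, each pair $f_i,f_j$ extends to $\langle X_i,X_j\rangle$. We obtain an epimorphism $G_2\to\langle U_1,U_2,U_3\rangle$, which is injective because $G_2$ is simple. ∎

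This proves Corollary C.

## 5. The shape of a non-toral configuration

**Lemma 5.1.** Let $(X,Y,V)$ be an exotic triangle with $m_{YX}=3$. Then $V$ is the long factor of the subgroup $R=\langle T_X^V,T_Y^V\rangle$ of $H=\langle X,Y\rangle\cong G_2$. Moreover $(X,V)$ has type $A_2$, and $m_{YV}=3$.

*Proof.* Lemma 2.3(2) applies to $R$, and $R$ normalizes $V$ and acts on it nontrivially. Each factor of $R$ has image $1$ or $\mathrm{SO}(3)$ in $\mathrm{Aut}\,V$, and the two images commute. So one factor $R_0$ centralizes $V$, while the other is transitive on the circles of $V$.

Put $C=T_V^X$, and choose $r\in R$ with $rT_V^Yr^{-1}=C$. Then $C$ normalizes
$$N=\langle X,\ rYr^{-1},\ R_0\rangle\le H .$$

We claim that $N=H$. The circle $T_X^V$ acts nontrivially on $V$, so it does not lie in $R_0$. Hence $R_0T_X^V\le N$ contains a maximal torus of $R$, which is also maximal in $H$. The roots of $N$ for this torus form a closed subsystem containing the root of $R_0$.

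We have $X\not\le R$, because the involution fixing $R$ inverts $T_X^Y$. So the subsystem contains a root that is neither proportional nor orthogonal to the root of $R_0$. It is therefore the long $A_2$ or the whole root system. Every subgroup of the long $\mathrm{SU}(3)$ isomorphic to $\mathrm{SU}(2)$ is a long root subgroup, whereas $rYr^{-1}$ is short. Thus $N=H$.

So $C$ normalizes $H$. Its $R$-conjugates do too, and hence so does $V$. Therefore $V=[R,V]\le H$, and $V$ is a factor of $R$ by Lemma 2.3(3).

An adjacent pair inside $H$ generates either a long $\mathrm{SU}(3)$ or $H$. In the first case both members are long root subgroups. In the second, one is long and one is short. Since $Y$ is short, $V$ is long and $\langle V,Y\rangle=H$. Since $X$ and $V$ are both long, $(X,V)$ has type $A_2$. ∎

**Lemma 5.2.** Let $\mathcal U$ be a connected non-toral configuration, possibly infinite.

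1. Every vertex $X$ has at least two distinct circles $T_X^Y$. Hence every edge lies in an exotic triangle.
2. The number $m_X:=m_{XY}$ does not depend on the neighbour $Y$.
3. The adjacency graph is complete multipartite, and $T_X^Y$ depends only on $X$ and the part of $Y$.
4. At most two parts give the same circle of $X$. There are at most seven parts.

*Proof.* (1) Some vertex has two circles. If $X$ has two and $Y$ is a neighbour of $X$, choose $V$ with $T_X^V\ne T_X^Y$. Then $(X,Y,V)$ is exotic, so $Y$ has two. Now use connectedness.

(2) In an exotic triangle $(X,Y,V)$ we have $m_{XY}=m_{XV}$. This follows from Lemma 5.1 if the triangle has a triple edge, and from Lemma 2.2(3) otherwise. If two neighbours give the same circle of $X$, compare both with a neighbour giving another circle.

(3) It suffices to show that, for every edge $XY$, every vertex is adjacent to $X$ or to $Y$. Suppose not. By connectedness some vertex $V$ is adjacent to neither, but has a neighbour $W$ that is adjacent to one of them, say to $X$.

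Every common neighbour $P$ of $X$ and $V$ satisfies $T_X^P=T_X^Y$. Otherwise $(X,Y,P)$ would be exotic, whereas Lemma 2.2(1) gives $T_P^X=T_P^V=T_P^Y$. In particular $T_X^W=T_X^Y$.

Now choose $P$ with $T_X^P\neq T_X^Y$. Then $(X,W,P)$ is exotic, so $T_W^P\ne T_W^X=T_W^V$. Hence $P$ is adjacent to $V$, contradicting the previous paragraph. The statement about circles is Lemma 2.2(1).

(4) Suppose $Y_1,Y_2,Y_3$ lie in different parts and give the same circle of $X$. Let $P$ give another circle. The triangles $(X,Y_a,Y_b)$ are toral and the triangles $(X,Y_a,P)$ are exotic. Thus $T_{Y_a}^P\ne T_{Y_a}^X=T_{Y_a}^{Y_b}$, so the triangles $(Y_a,Y_b,P)$ are exotic. Then $X,Y_1,Y_2,Y_3$ give four pairwise perpendicular axes of $P$, which is impossible.

Finally, the distinct circles $T_X^Y$ are pairwise perpendicular, so there are at most three of them. Hence there are at most $1+3\cdot2=7$ parts. ∎

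Call a vertex $X$ **long** if $m_X=1$, and **short** otherwise. Short vertices are never adjacent, so they all lie in one part. By (3), whether a triangle is exotic depends only on the parts of its vertices.

The next lemma is the key step. It shows that a non-toral configuration can be closed under reflections.

**Lemma 5.3.** Let $\mathcal U$ be as in Lemma 5.2. Let $X$ be long, let $Y$ be adjacent to $X$, and put $Z=s_Y(X)$. Then $\mathcal U\cup\{Z\}$ is a connected configuration in which $Z$ is long.

*Proof.* The pair $(Z,Y)$ is conjugate to $(X,Y)$. So it suffices to show that each $V\in\mathcal U$ equals $Z$, commutes with $Z$, or is adjacent to $Z$. For $V=Y$ this is clear, and for $V=X$ it is (S3). Let $V\ne X,Y$.

If some element of $Y$ inverts $T_Y^X$ and normalizes $V$, then $(Z,V)$ is conjugate to $(X,V)$, and we are done. Such an element exists if $V$ commutes with $Y$. It also exists if $T_Y^V\ne T_Y^X$, since we can then take a half-turn in $T_Y^V$.

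So assume that $V$ is adjacent to $Y$ and $T_Y^V=T_Y^X$. Then either $V$ commutes with $X$, or $(X,Y,V)$ is a toral triangle. In both cases $T_X^Y$ and $T_Y^X$ normalize $V$, and $T_V^Y$ normalizes $X$ and $Y$. Therefore
$$T_Z^Y\text{ normalizes }V,\qquad T_V^Y\text{ normalizes }Z. \tag{5.1}$$

Choose $W$ with $T_Y^W\neq T_Y^X$. The triangles $(X,Y,W)$ and $(V,Y,W)$ are exotic. Let $C_1=T_W^X$, and let $C_2$ be the circle of $W$ perpendicular to both $T_W^X$ and $T_W^Y$. We compute $T_W^Z$ and $T_W^V$.

Let $h$ be a coroot of $T_Y^W$ and put $q=h(\pi/2)$. Conjugation by $q$ maps $(X,Y,W)$ to $(Z,Y,W)$, so the latter is also an exotic triangle. The element $q$ rotates $W$ about $T_W^Y$ through $\pm m_Y\pi/2$. Hence
$$T_W^Z=\begin{cases}C_1&\text{if } m_Y=2,\\ C_2&\text{if } m_Y\text{ is odd.}\end{cases}$$
If $X,V$ commute, then $T_W^V=C_1$. If they are adjacent, then $T_X^V=T_X^Y\ne T_X^W$, so $(X,V,W)$ is exotic and $T_W^V=C_2$. This leaves four cases.

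*Case 1: $m_Y$ is odd and $X,V$ are adjacent, or $m_Y=2$ and $X,V$ commute.* The circle $C=T_W^Z=T_W^V$ normalizes both $Z$ and $V$. It rotates them about axes different from $T_Z^Y$ and $T_V^Y$. Conjugating (5.1) by $C$ shows that $Z$ and $V$ normalize each other. So either they commute, or $Z=[Z,V]=V$.

*Case 2: $m_Y=1$ and $X,V$ commute.* Here $Z=s_X(Y)$, so an element of $X$ conjugates $(Y,V)$ to $(Z,V)$.

*Case 3: $m_Y=3$ and $X,V$ commute.* Apply Lemma 5.1 to the edge $WY$. Both $X$ and $V$ are the long factor of $\langle T_W^X,T_Y^X\rangle=\langle T_W^V,T_Y^V\rangle$. This contradicts $X\ne V$.

*Case 4: $m_Y=2$ and $X,V$ are adjacent.* The vertex $V$ is long. Apply Case 1 with the roles of $Y$ and $V$ exchanged. It shows that $P=X*V$ equals $Y$ or commutes with $Y$. They are not equal, since $(X,P)$ has type $A_2$ and $(X,Y)$ has type $B_2$.

Conjugating $X=V*P$ by $q$ now gives $Z=V'*P$, where $V'=s_Y(V)$. By (S3), $V'$ commutes with $V$. So an element of $V'$ conjugates the adjacent pair $(P,V)$ to $(Z,V)$. ∎

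## 6. Proof of Theorem A

Let $(U_i)$ be a non-toral system in $G$ with connected diagram. By Zorn's lemma it lies in a maximal connected configuration $\mathcal U$ of subgroups of $G$, which is again non-toral. We show that $\mathcal U$ is contained in the image of a model.

Let $\mathcal L$ be the set of long vertices. By Lemma 5.3, $s_Y(X)\in\mathcal L$ whenever $X\in\mathcal L$ and $Y$ is a neighbour of $X$. Every vertex lies in an exotic triangle, and a triangle has at most one short vertex. So $\mathcal L$ is nonempty and every vertex has a long neighbour. For $X\in\mathcal L$, let $[X]$ be the set of long vertices in the part of $X$.

We first record four observations.

**(a) $\mathcal L$ generates $G$.** Let $Y$ be short. For each neighbour $X$, (S3) gives $T_Y^X\le\langle X,s_Y(X)\rangle\le\langle\mathcal L\rangle$. Two of these circles are distinct, so $Y\le\langle\mathcal L\rangle$.

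**(b) All sets $[X]$ have the same cardinality $n$.** Let $X,Y$ be adjacent and long, and put $Z=X*Y$. An element of $Z$ inverting $T_Z^X=T_Z^Y$ interchanges $X$ and $Y$. It maps each $P\in[X]\cup[Y]$ to $P*Z\in\mathcal L$, and it preserves commutation. So it interchanges $[X]$ and $[Y]$, and
$$[Y]=\{X'*Z: X'\in[X]\}.$$

**(c) Lines.** For $X,Y,Z$ as in (b), put $L=[X]\cup[Y]\cup[Z]$. Call a vertex *outside* if it lies in none of the parts of $X,Y,Z$. The triangle $(X,Y,Z)$ is toral. By Lemma 5.2(1), outside vertices exist. By Lemma 5.2(4), each outside vertex forms an exotic triangle with any two adjacent members of $L$.

**(d) If $(X,Y,V)$ is an exotic triangle of long vertices, then $\mathcal L$ is the closure of $[X]\cup\{Y,V\}$ under $*$.** By (c), the vertices $X,Y,Z$ give three different circles of $V$. For each $P\in\{X,Y,Z\}$, the vertex $P*V$ is adjacent to $P$ and gives the same circle of $V$ as $P$. Thus
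$$V,\ X,\ Y,\ Z,\ X*V,\ Y*V,\ Z*V$$
lie in seven different parts. These are all the parts, and the claim follows from (b).

In the situation of (d), every part contains a long vertex. So every long vertex lies in an exotic triangle of long vertices. We may therefore choose such a triangle so that all short vertices, if there are any, lie in the part of a specified corner.

We now distinguish cases according to $n$.

### The case $n=1$

There is an exotic triangle of long vertices. Indeed, suppose $(X,Y,V)$ is exotic with $Y$ short. Then $Z=s_Y(X)$ is long and different from $X$, so it is adjacent to $X$. Since $T_X^Z=T_X^Y\neq T_X^V$, the triangle $(X,Z,V)$ is exotic.

Choose an exotic triangle of long vertices such that all short vertices lie in the part of its first corner. By (a), (d) and Proposition 4.1, we may identify $G$ with $G_2$ so that this triangle is $(X_1,X_2,X_3)$, for a basic triple of standard units. Then $\mathcal L$ consists of the seven stabilizers in the model. A short vertex commutes with $X_1$, so it is the connected centralizer of $X_1$. Thus $\mathcal U\subseteq\mathcal M(G_2)$.

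### The case $n\ge3$

Let $X,Y$ be any adjacent long vertices. Three members of $[X]$ together with $Y$ form a configuration of type $D_4$. By (G) they generate a central quotient $M$ of $\mathrm{Spin}(8)$, with maximal torus $T$.

The twelve root subgroups of $M$ arise from the simple ones by $*$, so they lie in $\mathcal L$. They fall into three classes of four mutually commuting groups, and the four circles of $T$ belonging to any one class generate $T$.

A fifth vertex $P$ in the part of $X$ would centralize $T$. This is impossible, because $T$ contains $T_Y^X=T_Y^P$. So the part of $X$ consists of exactly four vertices, all long. Hence $n=4$, and $L$ is the set of root subgroups of $M$. We have also shown that
$$T_Y^X\le\langle[X]\rangle\quad\text{for all adjacent long }X,Y.$$

If $V$ is long and outside, its distinct circles $T_V^X$ and $T_V^Y$ therefore lie in $M$. So $V\le M$, and $G=M$ by (a).

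Now let $V$ be any outside vertex. It is normalized by the circles $T_P^V$, where $P$ runs over the simple root subgroups of $M$. By (c), these circles satisfy the hypothesis of Lemma 2.3. So there is a covering $\pi:\mathrm{Spin}(8)\to G$ that maps the root subgroups of the standard torus onto the members of $L$, and maps a half of $1357$ or $2468$ onto $V$.

In particular, every outside vertex is long. The three remaining parts contain only long vertices, so $\mathcal U=\mathcal L$. Since the model is closed under $*$, (d) gives $\mathcal U\subseteq\pi(\mathcal M(\mathrm{Spin}(8)))$.

### The case $n=2$

Take adjacent long vertices $X,Y$ and an outside vertex $V$. If there is an exotic triangle of long vertices, choose $(X,Y,V)$ to be one, with all short vertices in the part of $V$.

Write $[X]=\{X,X'\}$ and $[Y]=\{Y,Y'\}$. The path $Y,X,Y'$ has type $A_3$. By (G) there is a covering
$$\mu:\mathrm{Spin}(6)\to M=\langle Y,X,Y'\rangle .$$
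The six root subgroups of $M$ are the members of $L$. We may assume that $X,X'$ are the images of the halves of $1234$, and that $Y,Y'$ are the images of the halves of $3456$. By Lemma 2.3 we may also assume that
$$R:=\langle T_Y^V,T_X^V,T_{Y'}^V\rangle=\mu\big(\mathrm{Spin}(135)\,\mathrm{Spin}(246)\big).$$
This group normalizes every vertex in the part of $V$.

**Suppose there is no exotic triangle of long vertices.** Then $\mathcal L=L$ by (c), and $G=M$ by (a). The vertex $V$ is short, so all short vertices lie in its part. By Lemma 2.3(3) they are factors of $R$. Hence $\mathcal U\subseteq\mu(\mathcal M(\mathrm{Spin}(6)))$.

**Suppose now that $V$ is long.** One factor $R_0$ of $R$ centralizes $V$. The torus element rotating each of the planes $12,34,56$ through a right angle interchanges the two factors. So we may assume that $R_0=\mu(\mathrm{Spin}(246))$.

By §4, the groups $X,R_0$ are adjacent of type $B_2$, and $s_{R_0}(X)=X'$. Thus $\{V,X,R_0\}$ is a configuration of type $B_3$. By (G), the group $H=\langle V,X,R_0\rangle$ is a central quotient of $\mathrm{Spin}(7)$. In it, $V,X,R_0$ are the root subgroups for $e_1-e_2$, $e_2-e_3$ and $e_3$.

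Then $X'$ belongs to the root $e_2+e_3$, and $V':=(V*X')*X\in\mathcal L$ belongs to $e_1+e_2$. So $V'$ commutes with $V$ and with $R_0$, and $[V]=\{V,V'\}$.

We claim that $Y\le H$. The path $V,Y,V'$ generates a group of type $A_3$ whose root subgroups include $Y'$. Its three-dimensional maximal torus $T'$ contains
$$T_V^Y,\quad T_{V'}^Y,\quad T_Y^V,\quad T_{Y'}^V .$$
The product $T_Y^VT_{Y'}^V$ is a maximal torus of $R$, so it contains a circle $C$ of $R_0$.

The roots of $V$ and $V'$ with respect to $T'$ vanish on $\mathrm{Lie}\,C$, and they are linearly independent on $\mathrm{Lie}(T_V^YT_{V'}^Y)$. Hence
$$T'=T_V^Y\,T_{V'}^Y\,C\le H .$$
In particular $T_Y^V\le H$. Its conjugates under $T_X^Y\le H$ generate $Y$, which proves the claim. By (a) and (d), $G=H$.

Let $\pi:\mathrm{Spin}(7)\to G$ be a covering. The map $\mu$ lifts to a nontrivial homomorphism $\mathrm{Spin}(6)\to\mathrm{Spin}(7)$. The only nontrivial seven-dimensional real representation of $\mathrm{Spin}(6)$ is $\mathbb R^6\oplus\mathbb R$. So after composing $\pi$ with an inner automorphism, we have $\mu=\pi|_{\mathrm{Spin}(6)}$.

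The commuting groups $V,V'$ lie in the connected centralizer of $R_0$, which is $\pi(\mathrm{Spin}(1357))$. They are therefore the images of the halves of $1357$. By (d), $\mathcal L\subseteq\pi(\mathcal M(\mathrm{Spin}(7)))$. A short vertex commutes with $V$ and $V'$, so it equals $\pi(\mathrm{Spin}(246))$. Thus $\mathcal U\subseteq\pi(\mathcal M(\mathrm{Spin}(7)))$.

This completes the proof of Theorem A. ∎

### Proof of Corollary D

Necessity follows from Theorem A and Lemma 2.2.

Conversely, let $\Delta$ be an induced subdiagram of a model diagram, and suppose that it contains a triangle. If all vertices of $\Delta$ are long, regard it as a subdiagram of the $\mathrm{Spin}(8)$ diagram and fix any triangle in it. Otherwise fix a triangle through a short vertex. One exists because $\Delta$ is complete multipartite with at least three parts.

In each model, every vertex lies in an exotic triangle. The parts without short vertices can be permuted arbitrarily by diagram automorphisms. So we can embed $\Delta$ in such a way that the chosen triangle occupies the three parts of an exotic triangle. It is then exotic itself. The corresponding members of the model form a non-toral system with diagram $\Delta$ in the subgroup they generate. ∎
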